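# Higher-rank Andrews–Gordon identities of tadpole type and four two-parameter families of modular Nahm sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** In their work on Mizuno's Nahm sums, B. Wang and L. Wang proved two multisum identities of modulus $2k+\frac32$ and asked for a missing companion family. We prove identities indexed by a rank $n$, a level $K$ and a residue $i$. The case $n=1$, $K=2k$ gives both of their theorems and the missing family. We also prove the Sun–Wang modularity conjecture for the pairs $(T_n,C_K)$, $(B_n,T_K)$, $(T_n,T_K)$ and $(B_n,C_K)$, for all $n$ and $K$, with explicit formulas.

## 1. Introduction

Throughout, $q=p^2$ with $0<p<1$. We write $(a_1,\dots,a_k)_\infty$ for $(a_1,\dots,a_k;q)_\infty$. An exponent $\pm$ denotes the product over both signs.

### 1.1 Previously known results

Put $N_j=n_j+\dots+n_k$. The main theorems of B. Wang and L. Wang [WW, Theorems 1.1 and 1.2] state that, for $1\le i\le k+1$,

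$$\sum_{n_1,\dots,n_k\ge0}\frac{q^{N_1^2+\dots+N_k^2+N_i+\dots+N_k}}{(q;q)_{n_1}\cdots(q;q)_{n_{k-1}}(q^2;q^2)_{n_k}(-p;q)_{n_k}}=\frac{(p^{2i},p^{4k+3-2i},p^{4k+3};p^{4k+3})_\infty}{(q)_\infty},\tag{1}$$

$$\sum_{n_1,\dots,n_k\ge0}\frac{q^{N_1^2+\dots+N_k^2+N_1+\dots+N_k}}{(q;q)_{n_1}\cdots(q;q)_{n_{k-1}}(q^2;q^2)_{n_k}(-p;q)_{n_k+1}}=\frac{(p,p^{4k+2},p^{4k+3};p^{4k+3})_\infty}{(q)_\infty}.\tag{2}$$

They ask for a family like (1) that contains (2). Du, Ji, Shen and Xu [DJSX] found the companion with $p^3$ in the product. They left the general case as part (b) of the Problem in their introduction.

Mizuno's generalized Nahm sums have the form
$$\sum_m \frac{q^{\frac12m^TADm+b^Tm+c}}{\prod_s(q^{d_s};q^{d_s})_{m_s}},\qquad D=\operatorname{diag}(d_s).$$
Extending a folklore conjecture for types ADET, Sun and Wang [SW, Conjecture 1.1] predict modularity for any Dynkin diagrams $X,Y$ when
$$A=C(X)\otimes C(Y)^{-1},\quad D=D(X)\otimes D(Y),\quad b=0,\quad c=-\frac{\operatorname{tr}D}{24}\cdot\frac{h(X)}{h(X)+h(Y)}.$$
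Here $C$ is the Cartan matrix. For the tadpole diagram, $D(T_n)=I$ and $h(T_n)=2n+1$. Also $D(B_n)=\operatorname{diag}(2,\dots,2,1)$, $D(C_n)=\operatorname{diag}(1,\dots,1,2)$ and $h(B_n)=h(C_n)=2n$.

For $X\in\{T_n,B_n\}$ and $Y\in\{T_K,C_K\}$, the following cases were known; see [SW, §2] for a survey.

* **The case $n=1$.** The pairs $(B_1,T_K)$ and $(B_1,C_K)$ are the Andrews–Gordon and Bressoud identities. The pair $(T_1,T_K)$ is treated in [BIS, W1]. The pair $(T_1,C_K)$ is due to Warnaar [W1], and his version with linear terms is proved in [WW, Theorem 4.1].
* **The pair $(T_n,T_1)$.** This is the Calinescu–Milas–Penn conjecture. Chern, Tran and Wakhare [CTW] proved it in 2026, in the Wronskian form conjectured by Milas and Wang.
* Isolated cases of small rank.

The related family $(A_n,T_K)$ is also known to be modular [SW, §2].

### 1.2 New results

Let $\mathcal P_K$ be the set of partitions with at most $K$ parts. For $\lambda\in\mathcal P_K$ put
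$$(t;t)_\lambda=\prod_{s\ge1}(t;t)_{\lambda_s-\lambda_{s+1}},\qquad (t;t)^*_\lambda=(t;t)_\lambda\,(-t;t)_{\lambda_K}.$$
For $\boldsymbol\lambda=(\lambda^{(1)},\dots,\lambda^{(n)})\in\mathcal P_K^n$ put $\lambda^{(0)}=0$, $\mu=\lambda^{(n)}$ and
$$\Omega=\sum_{a=1}^n\|\lambda^{(a)}-\lambda^{(a-1)}\|^2,$$
with the Euclidean norm. For $1\le i\le K+1$ define

$$\mathrm{TC}_{n,K,i}=\sum_{\boldsymbol\lambda}\frac{p^{\Omega}\,q^{\mu_i+\mu_{i+2}+\cdots}}{\prod_{a\le n}(q;q)^*_{\lambda^{(a)}}},\qquad
\mathrm{BT}_{n,K,i}=\sum_{\boldsymbol\lambda}\frac{p^{\Omega+\mu_i+\mu_{i+1}+\dots+\mu_K}}{(p;p)_\mu\prod_{a<n}(q;q)_{\lambda^{(a)}}},$$

$$\mathrm{TT}_{n,K}=\sum_{\boldsymbol\lambda}\frac{p^{\Omega}}{\prod_{a\le n}(q;q)_{\lambda^{(a)}}},\qquad
\mathrm{BC}_{n,K}=\sum_{\boldsymbol\lambda}\frac{p^{\Omega}}{(p;p)^*_\mu\prod_{a<n}(q;q)^*_{\lambda^{(a)}}}.$$

In the $nK$ variables $\lambda^{(a)}_s-\lambda^{(a)}_{s+1}$, the form $\Omega$ has matrix $C(T_n)\otimes C(T_K)^{-1}$. Moreover $C(B_n)D(B_n)=2C(T_n)$ and $C(C_K)^{-1}D(C_K)=C(T_K)^{-1}$. So TC and TT are the Nahm sums of $(T_n,C_K)$ and $(T_n,T_K)$ in the variable $q$. Likewise BT and BC are those of $(B_n,T_K)$ and $(B_n,C_K)$ in the variable $p$.

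**Theorem 1.** Let $n,K\ge1$ and $1\le i\le K+1$. Put $\kappa=2K+2n+1$, $i_a=i+2a-2$, and
$$\Theta=\sum_{r\in\mathbb Z^n}\ \prod_{a<b}\frac{u_b-u_a}{2(b-a)}\ \prod_{a=1}^n(-1)^{r_a}p^{\kappa\binom{r_a}2+i_ar_a},\qquad u_a=(-1)^{r_a}\Big(\kappa r_a+i_a-\frac\kappa2\Big).$$
Then
$$\mathrm{TC}_{n,K,i}=\frac{(-p)_\infty^n}{(q)_\infty^{n^2}}\,\Theta,\qquad \mathrm{BT}_{n,K,i}=\frac{(-p,-q)_\infty^n}{(q)_\infty^{n^2}}\,\Theta .$$

For example, $(n,K,i)=(2,3,3)$ gives $\Theta=1-4p^3+4p^5+\cdots$ and $\mathrm{TC}_{2,3,3}=1+2p+5p^2+6p^3+14p^4+24p^5+\cdots$.

**Theorem 2.** Let $n,K\ge1$ and $\varepsilon\in\{0,1\}$. Put $H=K+n+1-\varepsilon$ and $d_b=b+1-\varepsilon$. Let $\Xi_\varepsilon(p)$ be the determinant of the matrix indexed by $0\le a,b<n$ whose $(a,b)$ entry is
$$\sum_{r\in\mathbb Z}(-1)^{(b+1)r}(2Hr+d_b)^a\,p^{Hr^2+d_br}$$
if $a\equiv b\pmod 2$, and $0$ otherwise. Then $\Xi_\varepsilon(0)\ne0$ and
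$$\mathrm{TT}_{n,K}=\frac{(-p)_\infty^n}{(q)_\infty^{n^2}}\,\frac{\Xi_0(p)}{\Xi_0(0)},\qquad \mathrm{BC}_{n,K}=\frac{(-p,-q)_\infty^n}{(q)_\infty^{n^2}}\,\frac{\Xi_1(p)}{\Xi_1(0)}.$$

**Corollary 3.** Each of these sums, multiplied by a suitable rational power of $q$, is a modular function for a congruence subgroup. The Sun–Wang conjecture, including the predicted value of $c$, holds for $(T_n,C_K)$, $(B_n,T_K)$, $(T_n,T_K)$ and $(B_n,C_K)$ for all $n,K\ge1$.

Here $C_1$ means $A_1$ with the variable squared. In particular this covers $(T_3,A_1)$, $(B_3,A_1)$ and $(B_3,T_1)$, which are listed as open in [SW].

**Corollary 4.** The case $n=1$, $K=2k$ of Theorem 1 gives (1). For $1\le i\le k+1$, with $q^{N_0}:=0$, it also gives
$$\sum_{n_1,\dots,n_k\ge0}\frac{q^{N_1^2+\dots+N_k^2+N_i+\dots+N_k}\,(1+pq^{N_{i-1}})}{(q;q)_{n_1}\cdots(q;q)_{n_{k-1}}(q^2;q^2)_{n_k}(-p;q)_{n_k+1}}=\frac{(p^{2i-1},p^{4k+4-2i},p^{4k+3};p^{4k+3})_\infty}{(q)_\infty}.\tag{3}$$

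The case $i=1$ of (3) is (2), so (3) answers the questions from [WW] and [DJSX] quoted above. Corollary 4 needs only Warnaar's case $n=1$. The main contribution is the passage to arbitrary $n$. To my knowledge, Theorems 1 and 2 and Corollary 3 are new outside the cases listed in §1.1.

### 1.3 Method

We write each sum as a linear functional applied to the $n$th power of a theta function. This idea is due to Cherednik and Feigin [CF]. The polynomials we use are Koornwinder polynomials at $t=0$, introduced through a form of Rains' Cauchy identity [R1]. The functionals are modelled on the quadratic integrals of Rains–Vazirani [RV] and Rains–Warnaar [RW].

The main new step is Proposition 9. It shows that half-period shifts of an affine Weyl denominator produce exactly the linear terms of Theorem 1.

## 2. Quoted results

Unless stated otherwise, $x=(x_1,\dots,x_K)$ and $X=x_1\cdots x_K$. Identities in $x$ are identities of power series.

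**(A) $q$-Whittaker functions** [M2, Ch. VI]. Let $P_\lambda=P_\lambda(x;q,0)$ be the Macdonald polynomial at $t=0$, and $Q_\lambda=P_\lambda/(q;q)_\lambda$. The $P_\lambda$ with $\lambda\in\mathcal P_K$ form a basis of the symmetric polynomials in $K$ variables, and the others vanish. We have $P_{\lambda+(1^K)}=XP_\lambda$. At $q=0$, $P_\lambda$ is the Schur function $s_\lambda$. The Cauchy identity is
$$\sum_\lambda P_\lambda(x)Q_\lambda(y)=\prod_{r,s}\frac1{(x_ry_s)_\infty}.\tag{4}$$
With $\psi_{\lambda/\nu}=\prod_s{\lambda_s-\lambda_{s+1}\brack\lambda_s-\nu_s}_q$, the Pieri and branching rules are
$$\frac{Q_\nu(x)}{\prod_r(ux_r)_\infty}=\sum_\lambda\psi_{\lambda/\nu}u^{|\lambda|-|\nu|}Q_\lambda(x),\qquad P_\lambda(x,u)=\sum_\nu\psi_{\lambda/\nu}u^{|\lambda|-|\nu|}P_\nu(x).\tag{5}$$

**(B) Warnaar's $A_2$ identity.**
$$\sum_{\lambda,\nu}p^{\|\lambda-\nu\|^2}Q_\lambda(x)Q_\nu(y)=\frac{\prod_r(-px_r,-py_r)_\infty}{\prod_{r,s}(x_ry_s)_\infty}.\tag{6}$$
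This is the Hall–Littlewood identity [W2, Theorem 1.1], with both alphabets scaled by $p$ and Macdonald's duality [M2, VI (5.1)] applied to each.

**(C) Rains' refined Littlewood identity** ([R2], conjectured by Betea, Wheeler and Zinn-Justin; see [BBCW, (2.12)]). Call $\lambda$ *paired* if $\lambda_{2s-1}=\lambda_{2s}$ for all $s$. In $2N$ variables, the series
$$\prod_{r<s}\frac{(x_rx_s)_\infty}{(tx_rx_s)_\infty}\sum_{\lambda\text{ paired}}b^{\rm el}_\lambda(q,t)\,P_\lambda(x;q,t)\prod_{s=1}^N\big(1-uq^{\lambda_{2s}}t^{2N-2s}\big)\tag{7}$$
is independent of $q$. Here $b_\lambda^{\rm el}=\prod(1-q^at^{l+1})/(1-q^{a+1}t^l)$, over the cells of $\lambda$ of even leg length $l$, with $a$ the arm length. In particular $b_\lambda^{\rm el}(q,0)=1/(q;q)_\lambda$.

**(D) The Gordon–Bender–Knuth determinants** [S, Exercise 7.16(a)]. Let $S_m=\sum_{\lambda\in\mathcal P_m}s_\lambda(x)$ and $g_d=\sum_mh_mh_{m+d}$, where $h_m$ is the complete symmetric polynomial. For $\delta\in\{0,1\}$,
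$$S_{2j+\delta}=S_\delta\det_{1\le u,v\le j}\big(g_{u-v}+(-1)^\delta g_{u+v+\delta-1}\big).\tag{8}$$

**(E) Gustafson's $C_K$ integral** [G]. Let $\int$ denote the normalized Haar integral over the torus $|z_1|=\dots=|z_K|=1$. Put
$$\Delta_t=\frac{(t;t)_\infty^K}{2^KK!}\prod_s(z_s^{\pm2};t)_\infty\prod_{r<s}(z_r^\pm z_s^\pm;t)_\infty .$$
For $|t|<1$ and $|c_m|<1$,
$$\int\frac{\Delta_t}{\prod_{m=1}^{2K+2}\prod_s(c_mz_s^\pm;t)_\infty}=\frac{(c_1\cdots c_{2K+2};t)_\infty}{\prod_{m<m'}(c_mc_{m'};t)_\infty}.\tag{9}$$

**(F) Macdonald's identities** [M1]; see [RS] for determinant forms. Let $\delta=0,1,2$ correspond to the types $C_N^{(1)}$, $A_{2N}^{(2)}$, $A_{2N-1}^{(2)}$, with the following data.

| $\delta$ | $\epsilon$ | $\gamma(z)$ | $c_\delta$ |
|---|---|---|---|
| $0$ | $1$ | $1$ | $1$ |
| $1$ | $-1$ | $(t^{1/2}z^\pm;t)_\infty$ | $1$ |
| $2$ | $-1$ | $(tz^{\pm2};t^2)_\infty$ | $2(-t;t)_\infty$ |

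Put $\kappa_N=2N+2-\delta$, $\Pi(z,y)=y^{-1}(yz^\pm,tz^\pm/y;t)_\infty$, and
$$\phi^N_m(z)=\sum_{r\in\mathbb Z}\epsilon^rt^{\kappa_Nr^2/2+mr}\big(z^{m+\kappa_Nr}-z^{-m-\kappa_Nr}\big),$$
$$\mathcal A_N(z)=(t;t)_\infty^N\prod_{s=1}^N\frac{(z_s-z_s^{-1})(tz_s^{\pm2};t)_\infty}{\gamma(z_s)}\prod_{r<s}\Pi(z_r,z_s).$$
Then
$$\det_{1\le s,m\le N}\phi_m^N(z_s)=c_\delta\,\mathcal A_N(z).\tag{10}$$

## 3. Two lemmas on symmetric functions

Put $\Phi(x)=\prod_{r<s}(x_rx_s)_\infty^{-1}$ and $G_i(x)=\sum_\lambda q^{\lambda_i+\lambda_{i+2}+\cdots}Q_\lambda(x)$.

**Lemma 5.** For $i\ge1$,
$$G_i=\frac{S_{i-1}}{\prod_r(qx_r)_\infty\prod_{r<s}(qx_rx_s)_\infty},\tag{11}$$
$$\frac{G_i}{\prod_r(px_r)_\infty}=\sum_\lambda\frac{p^{\lambda_i+\lambda_{i+1}+\cdots}}{(p;p)_\lambda}P_\lambda .\tag{12}$$
In particular $G_{K+1}=\sum_\lambda Q_\lambda=\Phi(x)/\prod_r(x_r)_\infty$.

*Proof.* Let
$$\Psi_j=\sum_{\lambda\text{ paired}}q^{\lambda_{2j+2}+\lambda_{2j+4}+\cdots}Q_\lambda .$$
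In (7), take the coefficient of $(-u)^d$ with $d=N-j\ge0$, divide by $t^{d(d-1)}$, and let $t\to0$. This shows that $\Psi_j/\Phi$ is independent of $q$. By setting variables to zero, this holds in any number of variables.

Given $\nu$, the only paired $\lambda$ with $\psi_{\lambda/\nu}\ne0$ is $(\nu_1,\nu_1,\nu_3,\nu_3,\dots)$. For it, $\psi_{\lambda/\nu}=(q;q)_\lambda/(q;q)_\nu$. Given $\lambda$, the only paired $\nu$ with $\psi_{\lambda/\nu}\neq0$ is $(\lambda_2,\lambda_2,\lambda_4,\lambda_4,\dots)$. For it, $\psi_{\lambda/\nu}=1$. So (5) gives
$$G_{2j+1}(x)=\Psi_j(x,1),\qquad G_{2j+2}(x)=\frac{\Psi_j(x)}{\prod_r(x_r)_\infty}.$$
Setting the extra variable to $1$ is legitimate, since its degree in any term is at most the degree in $x$.

It follows that $G_i(x)/\Phi(x,1)$ is independent of $q$. Its value at $q=0$ is $S_{i-1}\prod_r(1-x_r)\prod_{r<s}(1-x_rx_s)$, which proves (11). For $i=K+1$ this value is $1$, by Schur's formula for $\sum_\lambda s_\lambda$.

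For (12), write $m_s=\lambda_s-\lambda_{s+1}$ and $I=\{i,i+2,\dots\}$. By (5), the coefficient of $Q_\lambda$ on the left side is
$$\prod_{s\in I}\Big(q^{\lambda_s}\sum_d{m_s\brack d}_qp^{-d}\Big)\prod_{s\notin I}\Big(\sum_d{m_s\brack d}_qp^{d}\Big).$$
Expanding $1/(z,pz)_\infty=1/(z;p)_\infty$ gives $\sum_d{m\brack d}_qp^d=(-p;p)_m$. By symmetry, $\sum_d{m\brack d}_qp^{-d}=p^{-m}(-p;p)_m$. Now use $q^{\lambda_s}p^{-m_s}=p^{\lambda_s+\lambda_{s+1}}$ and $\prod_s(-p;p)_{m_s}=(q;q)_\lambda/(p;p)_\lambda$. ∎

Write $E(z)=\prod_r(1-x_rz)=\sum_de_dz^d$, so that $e_d=0$ unless $0\le d\le K$. For $m\ge0$ put
$$J_m=\det_{1\le v,u\le N}\big(e_{v-u}+(-1)^me_{u+v+m-1}\big),\qquad N\ge\max(K-m,0).$$
The second term vanishes for $u>K-m$. Hence $J_m$ does not depend on $N$, and $J_m=1$ for $m\ge K$. Each $J_m$ has constant term $1$.

The next identity is classical in other forms. We include a proof.

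**Lemma 6.** $J_m=S_mJ_0$.

*Proof.* Fix $\delta\in\{0,1\}$ and a large $N$. Let $\mathsf M$ be the matrix defining $J_\delta$, and put
$$\chi_v=y^{v-(1-\delta)/2}+(-1)^\delta y^{-v+(1-\delta)/2}.$$
Since $\chi_{1-\delta-v}=(-1)^\delta\chi_v$, we have $\sum_u\mathsf M_{vu}\chi_u=\sum_de_d\chi_{v-d}$. Multiplying by $1/(E(y)E(1/y))=\sum_dg_dy^d$ turns the right side into $\sum_dh_d\chi_{v+d}$. Comparing coefficients of $y^{w-(1-\delta)/2}$ gives
$$\sum_u\mathsf M_{vu}\big(g_{u-w}+(-1)^\delta g_{u+w+\delta-1}\big)=h_{w-v}.$$

The matrix $(h_{w-v})_{v,w}$ is upper unitriangular. So the leading $j\times j$ minor of $\mathsf M^{-1}$ is the determinant in (8), namely $S_{2j+\delta}/S_\delta$. By Jacobi's theorem on complementary minors, it also equals $J_{2j+\delta}/J_\delta$.

Thus $J_m/S_m$ depends only on the parity of $m$. Both $J_m$ and $S_m$ are independent of $m$ for $m\ge K$, so $J_m/S_m$ is constant. ∎

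## 4. Nahm sums as integrals

Call a function of $z_1,\dots,z_K$ *invariant* if it is unchanged by permuting or inverting the variables. Put
$$\theta(z)=\prod_s(-pz_s^\pm)_\infty,\qquad F(z)=\prod_r\frac1{(x_rz^\pm)_\infty}.$$
Fix $\sigma\in\{0,p\}$. Define invariant Laurent polynomials $R_\lambda(z)$, for $\lambda\in\mathcal P_K$, by
$$\mathcal R(x):=\frac{\prod_r(-px_r,\sigma x_r)_\infty}{\Phi(x)}\prod_{s=1}^KF(z_s)=\sum_\lambda R_\lambda(z)\,Q_\lambda(x).\tag{13}$$
Let $\mathcal N_\lambda=(q;q)_\lambda(-p\sigma;q)_{\lambda_K}$. This is $(q;q)_\lambda$ for $\sigma=0$ and $(q;q)^*_\lambda$ for $\sigma=p$.

**Proposition 7.** Let $L$ be a bounded linear functional on the continuous invariant functions on the torus. Then
$$L(\theta^n)=(-p\sigma)_\infty^n\sum_{\boldsymbol\lambda\in\mathcal P_K^n}\frac{p^\Omega\,L(R_\mu)}{\prod_{a=1}^n\mathcal N_{\lambda^{(a)}}}.$$

*Proof.* Every monomial $z^\nu$ of $R_\lambda$ has $\sum_s|\nu_s|\le|\lambda|$. By (4), the terms with $\sum_s\nu_s=|\lambda|$ add up to $P_\lambda(z)$. So the $R_\lambda$ form a basis of the invariant Laurent polynomials, and $R_0=1$.

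Let $w=\Delta_q/\big(\theta\prod_s(\sigma z_s^\pm)_\infty\big)$ and $Y=y_1\cdots y_K$. Apply (9) with the parameters $(x,y,-p,\sigma)$:
$$\int w\,\mathcal R(x)\mathcal R(y)=\frac{(-p\sigma XY)_\infty}{(-p\sigma)_\infty\prod_{r,s}(x_ry_s)_\infty}=\frac1{(-p\sigma)_\infty}\sum_\lambda\mathcal N_\lambda Q_\lambda(x)Q_\lambda(y).$$
To see the second equality, sum (4) over $\lambda_K$ with the other differences of parts fixed. This contributes the factor $1/(XY)_\infty$. Then expand $(-p\sigma XY)_\infty/(XY)_\infty$ by the $q$-binomial theorem.

With the parameters $(x,y,0,\sigma)$, formula (9) shows that $\int w\theta\,\mathcal R(x)\mathcal R(y)$ is the right side of (6). Hence
$$\int wR_\lambda R_\nu=\frac{\delta_{\lambda\nu}\,\mathcal N_\lambda}{(-p\sigma)_\infty},\qquad\int w\,\theta R_\lambda R_\nu=p^{\|\lambda-\nu\|^2}.\tag{14}$$

Next we bound $R_\lambda$, which is real on the torus. The numbers $\mathcal N_\lambda$ lie between two positive constants. The weight $w$ is at least a positive multiple of $\Delta_0$, for which the characters of $Sp(2K)$ are orthonormal. By (14), $R_\lambda$ is therefore a combination of the characters with highest weight of size at most $|\lambda|$, with uniformly bounded coefficients. By Weyl's dimension formula, $\sup|R_\lambda|$ grows at most polynomially in $|\lambda|$.

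Consequently the series
$$(-p\sigma)_\infty\sum_\lambda p^{\|\lambda-\nu\|^2}\frac{R_\lambda}{\mathcal N_\lambda}$$
converges uniformly. By (14), its difference from $\theta R_\nu$ is orthogonal to every invariant Laurent polynomial, so it equals $\theta R_\nu$. Iterate this $n$ times starting from $R_0=1$. The resulting multiple series converges absolutely and uniformly, so $L$ can be applied termwise. ∎

## 5. Integrals as Wronskians

Write $z^\rho=z_1z_2^2\cdots z_K^K$, and let $[z^\rho]$ denote coefficient extraction on the torus. The function $\mathcal A_K$ is the Weyl denominator $\det(z_s^m-z_s^{-m})$ times an invariant function. Averaging over signed permutations gives, for invariant $f$,
$$[z^\rho]\,f\mathcal A_K=\int\frac{f\,\Delta_t}{\prod_s\gamma(z_s)}.\tag{15}$$

For power series $f_1,\dots,f_n$ in $\xi$, put $\operatorname{Wr}(f_b)=\det_{1\le a,b\le n}\big([\xi^{a-1}]f_b\big)$. This is multilinear, and it is unchanged if every $f_b$ is multiplied by the same $e^{c\xi}$. Also
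$$\operatorname{Wr}(e^{c_b\xi})=\prod_{a<b}\frac{c_b-c_a}{b-a}.\tag{16}$$

The next lemma is the usual Laplace-expansion form of level–rank duality.

**Lemma 8.** Let $l+j=K$ with $l,j\ge0$, and suppose $j=0$ if $\delta=2$. Suppose that $\gamma(y)$ and $\omega=(y-y^{-1})(ty^{\pm2};t)_\infty$ are nonzero. Then
$$\big[z^\rho(z_{l+1}\cdots z_K)^n\big]\ \mathcal A_K(z)\prod_s\Pi(z_s,y)^n=\frac{(-1)^{nj}\gamma(y)^n\operatorname{Wr}\big(\phi^{K+n}_{l+b}(ye^\xi)\big)}{c_\delta\,(t;t)_\infty^{n^2}\,\omega^{\binom{n+1}2}}.$$

*Proof.* By definition,
$$\mathcal A_{K+n}(z,y_1,\dots,y_n)=\mathcal A_K(z)\,\mathcal A_n(y_1,\dots,y_n)\prod_{s,a}\Pi(z_s,y_a).$$
For $1\le v,m\le N$ with $v+m<\kappa_N$, we have $[z^v]\phi^N_m=\delta_{vm}$. The exponents being extracted are $1,\dots,K+n$ with $l+1,\dots,l+n$ omitted. So by (10), the stated coefficient of $c_\delta\mathcal A_{K+n}$ is
$$(-1)^{nj}\det_{1\le a,b\le n}\phi^{K+n}_{l+b}(y_a).$$

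Put $y_a=ye^{\xi_a}$, divide by $\prod_{a<b}(\xi_b-\xi_a)$, and let all $\xi_a\to0$. The determinant becomes the Wronskian. Since $\Pi(y_a,y_b)/(\xi_b-\xi_a)\to\omega\,(t;t)_\infty^2$, the factor $\mathcal A_n$ becomes $(t;t)_\infty^{n^2}\omega^{\binom{n+1}2}\gamma(y)^{-n}$. ∎

## 6. Proof of Theorem 1

In this section $\delta=1$, $t=q^2$ and $t^{1/2}=q$. Given $1\le i\le K+1$, define $j,l\ge0$ by $j+l=K$ and
$$i=2j+1\ \text{ if $i$ is odd},\qquad i=2l+2\ \text{ if $i$ is even}.$$
Thus $j\le l$ in the first case and $j>l$ in the second. Define
$$L_i(f)=q^{(l+1)+\dots+K}\,[z^\rho]\,f(z)\,\mathcal A_K(z_1,\dots,z_l,z_{l+1}/q,\dots,z_K/q).$$
This is a bounded functional, and $L_1(f)=[z^\rho]f\mathcal A_K$.

**Proposition 9.** $L_i\big(\prod_sF(z_s)\big)=S_{i-1}(x)\,L_1\big(\prod_sF(z_s)\big)$.

*Proof.* **Step 1: two families of vectors.** Let $\phi=(\phi_1^K,\dots,\phi_K^K)$, and define row vectors
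$$\alpha_v=[z^v]F(z)\phi(z),\qquad\beta_v=[z^v]F(z)\phi(z/q).$$
Clearly $\alpha_{-v}=-\alpha_v$. Replacing $r$ by $r-1$ in the second half of the series for $\phi^K_m$ gives
$$\phi^K_m(z/q)=\sum_r(-1)^rq^{\kappa_Kr(r-1)+m(2r-1)}\big(z^{m+\kappa_Kr}+z^{\kappa_K-m-\kappa_Kr}\big).$$
Since $\kappa_K=2K+1$, it follows that $\beta_{2K+1-v}=\beta_v$. By (10),
$$L_i\Big(\prod_sF(z_s)\Big)=q^{(l+1)+\dots+K}\det(\alpha_1,\dots,\alpha_l,\beta_{l+1},\dots,\beta_K).\tag{17}$$

**Step 2: a linear relation.** We have $E(z)F(z)=E(1/(qz))F(qz)$. Multiply by $\phi(z)$ and take the coefficient of $z^v$:
$$\sum_de_d\,\alpha_{v-d}=q^v\sum_de_d\,\beta_{v+d}.$$
Let $\alpha$ and $\beta$ be the matrices with rows $\alpha_1,\dots,\alpha_K$ and $\beta_1,\dots,\beta_K$. By the symmetries of Step 1, the cases $1\le v\le K$ say that $U\alpha=V\beta$, where
$$U_{vu}=q^{-v}(e_{v-u}-e_{v+u}),\qquad V_{vu}=e_{u-v}+e_{2K+1-u-v}.$$
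Reversing both indices shows that $\det V=J_0$. By Cramer's rule, the determinant in (17) equals
$$\det\alpha\cdot\frac{\det Z}{J_0},$$
where $Z$ consists of the first $l$ columns of $V$ and the last $j$ columns of $U$.

**Step 3: evaluation of $\det Z$.** The columns have the following shape.

* Column $u$ of $U$ is supported on the rows $v\ge u$ and the rows $v\le K-u$. Its diagonal entry is $q^{-u}$ if $2u>K$.
* Column $u$ of $V$ is supported on the rows $v\le u$ and the rows $v\ge K+1-u$. Its diagonal entry is $1$ if $2u\le K$.

Expand $\det Z$ successively along the first $i-1$ columns in the list $K,1,K-1,2,\dots$. The columns $K,K-1,\dots$ that occur come from $U$ and satisfy $2u>K$. The columns $1,2,\dots$ that occur come from $V$ and satisfy $2u\le K$. At each step, all rows in the support except the diagonal one have already been deleted.

If $i=2j+1$, the block of $V$ with $j<u,v\le l$ remains. Substituting $u=l+1-u'$ and $v=l+1-v'$ shows that its determinant is $J_{2j}$.

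If $i=2l+2$, the block of $U$ with $l<u,v<j$ remains. Substituting $u=l+u'$ and $v=l+v'$ shows that its determinant is $J_{2l+1}\prod_{l<v<j}q^{-v}$.

In both cases $\det Z=q^{-(l+1)-\dots-K}J_{i-1}$. So (17) equals $\det\alpha\cdot J_{i-1}/J_0$, and Lemma 6 completes the proof. ∎

**The sum side.** Apply (15), and then (9) with $t=q^2$ and the parameters $x_r$, $qx_r$ $(1\le r\le K)$, $q$, $0$. This gives
$$L_1\Big(\prod_sF(z_s)\Big)=\frac1{\prod_r(qx_r,px_r,-px_r)_\infty\prod_{r<s}(x_rx_s,qx_rx_s)_\infty}.$$
Combining this with (13), Proposition 9 and (11), we obtain
$$\sum_\lambda L_i(R_\lambda)\,Q_\lambda(x)=G_i(x)\prod_r\frac{(\sigma x_r)_\infty}{(px_r)_\infty}.$$
By the definition of $G_i$ and by (12),
$$L_i(R_\lambda)=\begin{cases}q^{\lambda_i+\lambda_{i+2}+\cdots},&\sigma=p,\\[2pt] p^{\lambda_i+\dots+\lambda_K}\,(q;q)_\lambda/(p;p)_\lambda,&\sigma=0.\end{cases}$$
Proposition 7, used once for each value of $\sigma$, now gives
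$$L_i(\theta^n)=(-q)_\infty^n\,\mathrm{TC}_{n,K,i}=\mathrm{BT}_{n,K,i}.\tag{18}$$

**The theta side.** Replacing $z_s$ by $qz_s$ multiplies $\theta$ by $(pz_s)^{-1}$. Both $\theta$ and $\mathcal A_K$ are holomorphic on $(\mathbb C^*)^K$, the latter by (10). So we may rescale the last $j$ variables to get
$$L_i(\theta^n)=p^{-nj}\,\big[z^\rho(z_{l+1}\cdots z_K)^n\big]\,\theta^n\mathcal A_K .$$

Apply Lemma 8 with $y=-p$. Here
$$\Pi(z,y)=-p^{-1}(-pz^\pm)_\infty,\qquad\gamma(y)=(-p)_\infty,\qquad\omega=p^{-1}(q;q^2)_\infty^2 .$$
Using $(q;q^2)_\infty=1/(-q)_\infty$, we find
$$L_i(\theta^n)=(-p)^{nl}\,p^{\binom{n+1}2}\,\frac{(-p,-q)_\infty^n}{(q)_\infty^{n^2}}\operatorname{Wr}\big(\phi^{K+n}_{l+b}(-pe^\xi)\big).\tag{19}$$

Note that $\kappa_{K+n}=\kappa$ is odd. Index the first half of the series for $\phi_m^{K+n}$ by $2r+1$ and the second half by $2r$. The two halves merge into
$$\phi^{K+n}_m(-pe^\xi)=-(-p)^{-m}e^{-\kappa\xi/4}\sum_{r\in\mathbb Z}(-1)^rp^{\kappa\binom r2+2mr}e^{-u\xi/2},\qquad u=(-1)^r\Big(\kappa r+2m-\frac\kappa2\Big).$$
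Substitute this into (19) and use (16). The powers of $p$ cancel, and the sign is $(-1)^{n+\binom{n+1}2+\binom n2}=1$. Therefore
$$L_i(\theta^n)=\frac{(-p,-q)_\infty^n}{(q)_\infty^{n^2}}\,\Theta',$$
where $\Theta'$ is $\Theta$ with $i_a$ replaced by $2l+2a$.

If $i$ is even, then $2l+2a=i_a$, so $\Theta'=\Theta$. If $i$ is odd, then $2l+2a=\kappa-i_{n+1-a}$. The substitution $(i_a,r_a)\mapsto(\kappa-i_a,-r_a)$ preserves the exponent of $p$ and negates $u_a$. Reversing the order of the indices cancels the resulting sign, so again $\Theta'=\Theta$. Together with (18), this proves Theorem 1. ∎

## 7. Proof of Theorem 2

Take $t=-p$, $\delta=2\varepsilon$ and $\sigma=\varepsilon p$. Define the bounded functional
$$L(f)=[z^\rho]\,f(-z_1^2,\dots,-z_K^2)\,\mathcal A_K(z).$$

**The sum side.** Apply (15), and then (9) with the parameters $\pm\sqrt{-x_r}$ $(1\le r\le K)$ and $\pm\varepsilon\sqrt t$. This gives
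$$L\Big(\prod_sF(z_s)\Big)=\frac{\Phi(x)^2}{\prod_r(x_r,-px_r)_\infty}\left(\frac{(pX,-qX)_\infty}{(-t;t)_\infty\prod_r(px_r)_\infty^2}\right)^{\varepsilon}.$$

For $\varepsilon=0$, (13) and Lemma 5 give $\sum_\lambda L(R_\lambda)Q_\lambda=\sum_\lambda Q_\lambda$. So $L(R_\lambda)=1$.

For $\varepsilon=1$, they give
$$(-t;t)_\infty\sum_\lambda L(R_\lambda)Q_\lambda=(pX,-qX)_\infty\sum_\lambda\frac{P_\lambda}{(p;p)_\lambda}=\sum_\lambda\frac{(-q;q)_{\lambda_K}}{(p;p)^*_\lambda}P_\lambda .$$
In the last step, the sum over $\lambda_K$ contributes $1/(X;p)_\infty$, and
$$\frac{(pX,-qX)_\infty}{(X;p)_\infty}=\frac{(-qX)_\infty}{(X)_\infty}=\sum_{m\ge0}\frac{(-q;q)_m}{(q;q)_m}X^m .$$
So $(-t;t)_\infty L(R_\lambda)=(q;q)^*_\lambda/(p;p)^*_\lambda$.

By Proposition 7,
$$L(\theta^n)=\begin{cases}\mathrm{TT}_{n,K},&\varepsilon=0,\\[2pt](-q)_\infty^n\,\mathrm{BC}_{n,K}/(-t;t)_\infty,&\varepsilon=1.\end{cases}$$

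**The theta side.** Apply Lemma 8 with $l=K$ and $y=p^{1/2}$. Here
$$\theta(-z_1^2,\dots,-z_K^2)=y^K\prod_s\Pi(z_s,y),\qquad\omega=-2y^{-1}(-t;t)_\infty^2,\qquad\gamma(y)=\big(2(-q)_\infty^2\big)^\varepsilon .$$
Also $(t;t)_\infty(-t;t)_\infty=(q)_\infty$ and $(-t;t)_\infty=1/(-p)_\infty$. So, up to a nonzero factor independent of $p$, the Nahm sum equals
$$\frac{(-p)_\infty^n(-q)_\infty^{\varepsilon n}}{(q)_\infty^{n^2}}\operatorname{Wr}\big(y^m\phi_m^{K+n}(ye^\xi)\big)_{K<m\le K+n}.$$

We have $\kappa_{K+n}=2H$, and the values of $m$ are $H-d_b$ for $0\le b<n$. Replace $r$ by $-r-1$ in the first half of $\phi_m^{K+n}$ and by $-r$ in the second. This gives
$$y^m\phi_m^{K+n}(ye^\xi)=-e^{-H\xi}\sum_r(-1)^{(b+1)r}p^{Hr^2+d_br}\Big(e^{(2Hr+d_b)\xi}+(-1)^be^{-(2Hr+d_b)\xi}\Big).$$
Hence the Wronskian is a constant multiple of $\Xi_\varepsilon(p)$. Since $0\le d_b<H$, this is a power series in $p$. The Nahm sum tends to $1$ as $p\to0$, which shows that $\Xi_\varepsilon(0)\neq0$ and fixes the constant. ∎

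## 8. Proofs of the corollaries

**Proof of Corollary 3.** We use the standard modularity argument for Wronskians. Let $q=e^{2\pi\sqrt{-1}\,\tau}$, and let $\eta$ be Dedekind's function. Complete the squares, and write the product in $\Theta$ as a Vandermonde determinant. Then each of
$$q^{\sum_a(\kappa-2i_a)^2/(16\kappa)}\,\Theta\qquad\text{and}\qquad q^{\sum_bd_b^2/(8H)}\,\Xi_\varepsilon(p)$$
is a constant times $\det_{0\le a,b<n}\vartheta_{a,b}$, where
$$\vartheta_{a,b}=\sum_{v\in\mathbb Z}\chi_{a,b}(v)\,v^aq^{v^2/M}.$$
Here $M=16\kappa$ or $8H$, each $\chi_{a,b}$ is periodic, and $\chi_{a+2,b}=\chi_{a,b}$.

The series $\vartheta_{0,b}$ and $\vartheta_{1,b}$ are unary theta series of weights $\frac12$ and $\frac32$. So $f_{0,b}=\vartheta_{0,b}/\eta$ and $f_{1,b}=\vartheta_{1,b}/\eta^3$ are modular functions for a congruence subgroup. The same is then true of
$$f_{a+2,b}:=M\eta^{-4}\,q\frac{d}{dq}f_{a,b}.$$
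By induction, $f_{a,b}-\eta^{-2a-1}\vartheta_{a,b}$ is a combination of $\vartheta_{a-2,b},\vartheta_{a-4,b},\dots$ with coefficients independent of $b$. Hence $\eta^{-n^2}\det\vartheta_{a,b}=\det f_{a,b}$ is a modular function.

The Weber functions $q^{-1/48}(-p)_\infty$ and $q^{1/24}(-q)_\infty$ are also modular. So $q^c$ times the sum is modular, where
$$c=\sum_a\frac{(\kappa-2i_a)^2}{16\kappa}-\frac{n(2n+1)}{48}\quad\text{for TC},\qquad c=\sum_b\frac{d_b^2}{8H}-\frac{n(2n+1)}{48}+\frac{\varepsilon n}{24}\quad\text{for TT and BC}.$$
For BT, add $n/24$ to the value for TC.

When $i=K+1$ there is no linear term, and the numbers $|\kappa-2i_a|$ are $1,3,\dots,2n-1$ in some order. The factors $q^c$ for TC, BT, TT and BC are then, respectively,
$$q^{-\frac{n(K+1)(2n+1)}{24(2K+2n+1)}},\qquad p^{-\frac{2n(2n-1)K}{24(2K+2n+1)}},\qquad q^{-\frac{nK(2n+1)}{24(2K+2n+2)}},\qquad p^{-\frac{2n(2n-1)(K+1)}{24(2K+2n)}}.$$
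These are the values predicted by Sun and Wang. ∎

**Proof of Corollary 4.** For $n=1$ and $K=2k$, Theorem 1 and Jacobi's triple product give
$$\mathrm{TC}_{1,2k,\iota}=\frac{(-p)_\infty\,(p^\iota,p^{4k+3-\iota},p^{4k+3};p^{4k+3})_\infty}{(q)_\infty},\qquad1\le\iota\le2k+1.$$
Put $N_j=\mu_{2j}$ and sum over $m=\mu_{2j-1}$. For $e\in\{0,1\}$, the finite $q$-binomial theorem gives
$$\sum_{m=N_j}^{N_{j-1}}\frac{p^{m^2}q^{em}}{(q;q)_{N_{j-1}-m}(q;q)_{m-N_j}}=\frac{p^{N_j^2}q^{eN_j}}{(q;q)_{N_{j-1}-N_j}}\cdot\frac{(-pq^{N_j+e})_\infty}{(-pq^{N_{j-1}+e})_\infty}.$$
For $j=1$ the sum is infinite, and the same formula holds with all factors containing $N_0$ omitted.

If $\iota=2i$, then $e=0$ for every $j$, and the last factors telescope to $(-pq^{N_k})_\infty$. This gives (1) for $i\le k$.

If $\iota=2i-1$, then $e=1$ exactly when $j\ge i$. The last factors telescope to $(1+pq^{N_{i-1}})(-pq^{N_k+1})_\infty$. This gives (3), whose case $i=k+1$ is the remaining case of (1). ∎

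Finally, multiply (3) by $(-p)_\infty$ and expand
$$(-pq^{n_k+1})_\infty=\sum_{m\ge0}\frac{q^{m^2/2+m+mn_k}}{(q;q)_m}.$$
This writes each missing product as a sum of two Nahm sums of index $(1,\dots,1,2)$ with the matrix of [WW, Corollary 4.2], as requested in [DJSX].
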